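\documentclass{amsart}
\usepackage{amssymb}
\usepackage{url,hyperref}

\def\N{{\mathbb{N}}}
\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vecdisc}{vecdisc}

\begin{document}
\title[Discrepancy of HAPs on Almost All Sets]{Erd\H{o}s's Logarithmic Discrepancy Bound Holds for Almost All Sets of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Erd\H{o}s conjectured that homogeneous arithmetic progressions have
  discrepancy $\Omega(\log n)$ on $\{1,\ldots,n\}$. We prove this bound
  for their restriction to all but an $e^{-\sqrt n}$ fraction of the
  subsets of $\{1,\ldots,n\}$. The bound holds for unit vectors as well
  as signs, and deleting a random one percent of the integers is enough
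  to force it. The conjecture for the full interval remains open. The
  proof combines the contraction principle with a weighting of short
  progressions that favors integers with many prime factors. We also
  show that the discrepancy on the square-free integers is
  $\Omega(\sqrt{\log n/\log\log n})$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s expected the sums in his discrepancy problem~\cite{Erdos57}
to grow at a definite rate:

\begin{conjecture}[\cite{Erdos81}]\label{conj:log}
  There is a constant $c>0$ such that every $f:\N\to\{-1,+1\}$
  satisfies, for all large $n$,
  \begin{equation*}
    \max_{ak\le n}\Big|\sum_{i=1}^{k}f(ia)\Big|\ge c\log n.
  \end{equation*}
\end{conjecture}

The sets $\{a,2a,\ldots,ka\}$ are the \emph{homogeneous arithmetic
progressions}. Given $W\subseteq\{1,\ldots,n\}$, we may assign signs
only to the elements of $W$ and omit all other terms from the sums
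above. The \emph{discrepancy of $W$} is the least possible value of the
resulting maximum. Allowing unit vectors in place of signs gives the
\emph{vector discrepancy of $W$}, which is no larger.
Conjecture~\ref{conj:log} concerns the set $W=\{1,\ldots,n\}$.

Building on the fifth polymath project (see~\cite{Gowers}),
Tao~\cite{Tao} proved that the discrepancy and the vector discrepancy
of $\{1,\ldots,n\}$ tend to infinity. The quantitative version of his
argument, due to McNamara~\cite{McNamara}, gives a lower bound which
grows more slowly than $\log\log n$. In the other direction, a
modification of the nonprincipal character modulo $3$ has discrepancy
$O(\log n)$~\cite{BCC}, and a variant of it has vector discrepancy
$O(\sqrt{\log n})$~\cite{Tao}. Frantzikinakis~\cite{Frantzikinakis}
proved unboundedness for the weighted sums $\sum_{i\le k}w(i)f(ia)$
with various structured or random weights $w$.

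The worst set $W$ is much better understood. Alon and
Kalai~\cite{Kalai} showed that every $W\subseteq\{1,\ldots,n\}$ has
discrepancy at most $n^{O(1/\log\log n)}$. Nikolov and
Talwar~\cite{NT}, whose paper is our starting point, matched this up to
the constant in the exponent. Their sets are very sparse and specially
chosen, so they give no information about an ordinary set of integers.

For an ordinary set, a counting heuristic of the kind discussed by
Kalai~\cite{Kalai} predicts discrepancy $\sqrt{\log n}$. Indeed, random
signs keep all sums of difference $a$ below $D$ with probability about
$\exp(-\Theta(n/(aD^2)))$. If these events were independent, some
signing would satisfy all of them once $D^2$ is a large multiple of
$\log n$. We show that this prediction is false, and that the larger
bound proposed by Erd\H{o}s holds for almost every set.

\begin{theorem}\label{thm:main}
  There is a constant $c>0$ such that the following holds for all large
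  $n$. All but at most an $e^{-\sqrt n}$ fraction of the sets
  $W\subseteq\{1,\ldots,n\}$ have the property that every function $f$
  from $W$ to $\{-1,+1\}$, or to the unit sphere of a Euclidean space,
  satisfies
  \begin{equation*}
    \max_{ak\le n}\Big\|\sum_{\substack{1\le i\le k\\ ia\in W}}f(ia)\Big\|
    \ge c\log n .
  \end{equation*}
  More generally, let $n^{-c}\le\gamma\le\delta\le1$. Put each integer
  up to $n$ into $W$ independently, with a probability which may depend
  on the integer and lies between $\gamma$ and
  $\min\{\delta,1-\gamma\}$. Then, with probability at least
  $1-e^{-\sqrt n}$, the vector discrepancy of $W$ is at least
  $c(\gamma/\delta)\log n$.
\end{theorem}

By the Borel--Cantelli lemma, the statement of
Conjecture~\ref{conj:log} is therefore true with $\N$ replaced by
almost any subset of $\N$. The bound $c\log n$ holds for random sets of
every density between $n^{-c}$ and $1/2$. At the other extreme,
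deleting each element of $\{1,\ldots,n\}$ with probability
$\varepsilon\le 1/2$ forces vector discrepancy
$\Omega(\varepsilon\log n)$. In particular, random deletions at any
rate much larger than $1/\sqrt{\log n}$ increase the order of magnitude
of the vector discrepancy.

We do not prove Conjecture~\ref{conj:log} itself. Our argument applies
to unit vectors, for which the conjectured bound is false when nothing
is deleted.

The proof expresses each value $f(v)$ approximately as an average of
sums of $f$ over short pieces of progressions through $v$. This is a
one-sided, approximate form of the polymath approach of representing a
diagonal matrix by progressions~\cite{Gowers}. As in the polymath
Fourier reduction (see~\cite{Tao}), we average over highly divisible
differences. That reduction needs differences exponential in $X$ to
handle the first $X$ terms of a progression. We need less from the
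averaging, and differences of size $X^{O(1)}$ suffice. The resulting
representation shows that the functions of small discrepancy have small
Rademacher complexity. The contraction principle then implies that
their supports cannot be typical sets. Rudelson and
Vershynin~\cite{RV} used contraction in a related way to bound norms of
random submatrices.

Nikolov and Talwar suggested that square-free integers with many prime
factors are a main obstruction to small discrepancy. Our second result
supports this with an explicit set.

\begin{theorem}\label{thm:sqfree}
  The set of square-free integers up to $n$ has vector discrepancy
  $\Omega(\sqrt{\log n/\log\log n})$.
\end{theorem}

As in~\cite{NT}, the proof finds a set system on the boolean cube among
the divisors of a product of small primes. The theorems
in~\cite{Aymone,KMPT} on square-free integers are of a different kind:
they show that the sums with $a=1$ are unbounded when $f$ is
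multiplicative.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. The letter $p$ always denotes a prime,
$\|\cdot\|$ is the Euclidean norm, and all implied constants are
absolute. For an integer $a$ and a set $I$ of integers,
$aI=\{am:m\in I\}$.

A \emph{set system} $(\mathcal S,U)$ consists of a finite set $U$ and a
finite indexed family $\mathcal S$ of subsets of $U$. A function $f$ on
$W\subseteq U$ is always extended by zero to $U$, and we write
$f(S)=\sum_{u\in S}f(u)$. The discrepancy and the vector discrepancy of
the restriction of $\mathcal S$ to $W$ are
\begin{align*}
  \disc(\mathcal S|_W)&=\min_{f:W\to\{-1,+1\}}\ \max_{S\in\mathcal S}|f(S)|,\\
  \vecdisc(\mathcal S|_W)&=\min_{f:W\to\mathbb S}\ \max_{S\in\mathcal S}\|f(S)\|,
\end{align*}
where $\mathbb S$ is the unit sphere of $\R^{|U|}$. A larger dimension
would not change the minimum, and
$\vecdisc(\mathcal S|_W)\le\disc(\mathcal S|_W)$.

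For $0<\gamma\le\delta\le1$, we call a random set $W\subseteq U$
\emph{$(\gamma,\delta)$-random} if the events $\{u\in W\}$ are
independent and
\begin{equation*}
  \gamma\le\Pr[u\in W]\le\min\{\delta,1-\gamma\}\qquad\text{for all }u\in U .
\end{equation*}
A uniformly random subset is $(1/2,1/2)$-random.

Mertens' estimate $\sum_{p\le X}(\log p)/p=\log X+O(1)$ and partial
summation give
\begin{equation}\label{eq:mertens}
  \sum_{p\le X}\frac{\sqrt{\log p}}{p}=O\big(\sqrt{\log X}\big).
\end{equation}

Our main probabilistic tool is a special case of the contraction
principle of Ledoux and Talagrand. This form appears in the proof
of~\cite[Theorem~4.12]{LT}; see also~\cite[Lemma~26.9]{SB}.

\begin{theorem}[\cite{LT}]\label{thm:contraction}
  Let $V$ be a finite set, let $K\subseteq\R^V$ be nonempty and bounded,
  and let $(\epsilon_v)_{v\in V}$ be independent uniform signs. Then
  \begin{equation*}
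    \E\sup_{z\in K}\sum_{v\in V}\epsilon_v|z_v|\le
    \E\sup_{z\in K}\sum_{v\in V}\epsilon_vz_v .
  \end{equation*}
\end{theorem}

\section{Proof of the Main Theorem}

We deduce Theorem~\ref{thm:main} from a lower bound for short pieces of
homogeneous progressions. For positive integers $N$ and $H$, let
$(\mathcal S^{N,H},[N])$ be the system of all \emph{segments}
\begin{equation*}
  \{a(k+1),a(k+2),\ldots,a(k+H)\}\subseteq[N],
\end{equation*}
indexed by the pairs of integers $a\ge1$, $k\ge0$. Assigning orthonormal
vectors shows that every restriction of $\mathcal S^{N,H}$ has vector
discrepancy at most $\sqrt H$. The next lemma says that, for a uniformly
random restriction, this trivial bound has the right order until $H$
reaches about $\log^2N$.

\begin{lemma}\label{lm:segments}
  There is a constant $c_1>0$ such that the following holds for all
  large $N$. Let $N^{-c_1}\le\gamma\le\delta\le1$, let $W$ be a
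  $(\gamma,\delta)$-random subset of $[N]$, and let $H$ be an integer
  with
  \begin{equation*}
    1\le H\le c_1\gamma\delta^{-2}\log^2N .
  \end{equation*}
  Then $\vecdisc(\mathcal S^{N,H}|_W)>\sqrt{\gamma H}/16$ with
  probability at least $1/8$.
\end{lemma}

The proof of Lemma~\ref{lm:segments} occupies the next section. Here we
use it to obtain the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The first assertion is the case $\gamma=\delta=1/2$ of the second. Let
  $W$ be a $(\gamma,\delta)$-random subset of $[n]$, and put
  \begin{equation*}
    N=\lfloor n^{1/3}\rfloor,\qquad H_0=c_1\gamma\delta^{-2}\log^2N .
  \end{equation*}
  We take $c\le1/2$ sufficiently small in terms of $c_1$. In particular
  $\gamma\ge n^{-c}\ge N^{-c_1}$.

  Suppose first that $H_0<1$. Then $(\gamma/\delta)\log N\le c_1^{-1/2}$,
  so the claimed lower bound is at most $1$. A progression with one term
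  gives this bound whenever $W$ is nonempty, and $W$ is empty with
  probability at most $e^{-\gamma n}\le e^{-\sqrt n}$.

  Now suppose that $H_0\ge1$, and let $H=\lfloor H_0\rfloor\ge H_0/2$.
  For each prime $q$ with $N<q\le n^{2/3}$, define
  \begin{equation*}
    W_q=\{u\in[N]:qu\in W\}.
  \end{equation*}
  The sets $q[N]$ lie in $[n]$. They are pairwise disjoint, since
  $qu=q'u'$ with $q\ne q'$ would make $q$ divide $u'\le N$. Hence the
  $W_q$ are independent $(\gamma,\delta)$-random subsets of $[N]$. By the
  prime number theorem there are at least $n^{2/3}/\log n$ of them. So,
  except with probability at most
  $(7/8)^{n^{2/3}/\log n}\le e^{-\sqrt n}$, some $W_q$ satisfies the
  conclusion of Lemma~\ref{lm:segments}.

  Fix such a $q$, and let $f$ assign unit vectors to the elements of
  $W$. Applied to the function $u\mapsto f(qu)$ on $W_q$, that
  conclusion gives a segment $S\subseteq[N]$ with
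  $\|f(qS)\|>\sqrt{\gamma H}/16$. The set $qS$ is either a homogeneous
  progression in $[n]$ or the difference of two nested ones. Therefore
  the sum of $f$ over some homogeneous progression in $[n]$ has norm at
  least
  \begin{equation*}
    \frac{\sqrt{\gamma H}}{32}\ge
    \frac{\sqrt{c_1/2}}{32}\cdot\frac{\gamma}{\delta}\log N
    \ge c\,\frac{\gamma}{\delta}\log n . \qedhere
  \end{equation*}
\end{proof}

\section{Lower Bounding the Discrepancy of Random Restrictions of $\mathcal S^{N,H}$}

We begin with a criterion which gives a lower bound for random
restrictions of an arbitrary set system. We then verify the criterion
for $\mathcal S^{N,H}$.

A \emph{weighting} of $(\mathcal S,U)$ is a family of numbers
$y(S,v)\ge0$, for $S\in\mathcal S$ and $v\in U$, which sum to $1$ and
vanish unless $v\in S$. Given a weighting, define
\begin{equation*}
  y(v)=\sum_{S}y(S,v),\qquad
  b(u,v)=\sum_{S\ni u}y(S,v)\quad(u\ne v),\qquad b(v,v)=0 .
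\end{equation*}
Expanding the sums $f(S)$ shows that, for every function $f$ on $U$ and
every $v\in U$,
\begin{equation}\label{eq:identity}
  y(v)f(v)=\sum_{S\in\mathcal S}y(S,v)f(S)-\sum_{u\in U}b(u,v)f(u).
\end{equation}
We measure the two terms on the right by
\begin{equation*}
  \alpha=\sum_{S\in\mathcal S}\Big(\sum_{v}y(S,v)^2\Big)^{1/2},\qquad
  \beta=\sum_{u\in U}\Big(\sum_{v}b(u,v)^2\Big)^{1/2}.
\end{equation*}
Roughly speaking, $\alpha$ is small when the sets are large, and $\beta$
is small when most elements of a set lie in many other sets which have
little else in common.

\begin{lemma}\label{lm:criterion}
  Let $W$ be a $(\gamma,\delta)$-random subset of $U$, and let $D>0$.
  Suppose that $(\mathcal S,U)$ has a weighting with
  \begin{equation*}
    \max_v y(v)\le\gamma\qquad\text{and}\qquad
    D\alpha+2\delta\beta\le\sqrt\gamma/4 .
  \end{equation*}
  Then $\vecdisc(\mathcal S|_W)>D$ with probability at least $1/8$.
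\end{lemma}

\begin{proof}
  We generate $W$ in two stages. Write $\delta_u=\Pr[u\in W]$. In the
  first stage we choose sets $V\subseteq V'\subseteq U$. Independently
  for each $u$, we put $u$ into $V$ with probability $2\gamma$, into
  $V'\setminus V$ with probability $\delta_u-\gamma$, and outside $V'$
  with probability $1-\delta_u-\gamma$. In the second stage we choose
  independent uniform signs $(\epsilon_v)_{v\in V}$ and set
  \begin{equation*}
    W=V'\setminus\{v\in V:\epsilon_v=-1\}.
  \end{equation*}
  This set has the required distribution, and
  $\Pr[u\in V']=\delta_u+\gamma\le2\delta$.

  Given $V$ and $V'$, define vectors $x_j\in\R^V$, with $j$ ranging over
  the disjoint union of $\mathcal S$ and $V'$, by
  \begin{equation*}
    x_S(v)=D\,y(S,v)\quad(S\in\mathcal S),\qquad
    x_u(v)=-b(u,v)\quad(u\in V').
  \end{equation*}
  Discard the indices with $x_j=0$, and let $M=\sum_j\|x_j\|$. Since
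  $b(u,u)=0$, the sum $\sum_{v\in V}b(u,v)^2$ is independent of the event
  $\{u\in V'\}$. Jensen's inequality therefore gives
  \begin{equation}\label{eq:EM}
    \E M\le\sqrt{2\gamma}\,(D\alpha+2\delta\beta)\le\frac{\sqrt2}{4}\,\gamma .
  \end{equation}

  Next let
  \begin{equation*}
    K=\Big\{\sum_jt_jx_j:\ t_j\in\R,\ \sum_j\|x_j\|\,t_j^2\le1\Big\},\qquad
    \Psi=\sup_{z\in K}\sum_{v\in V}\epsilon_v|z_v| .
  \end{equation*}
  The set $K$ is bounded, contains $0$, and depends only on the first
  stage. In particular $\Psi\ge0$. By Theorem~\ref{thm:contraction} and
  the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:Psi}
    \E_\epsilon\Psi\le\E_\epsilon\sup_{z\in K}\langle\epsilon,z\rangle
    \le\E_\epsilon\Big(\sum_j\frac{\langle\epsilon,x_j\rangle^2}{\|x_j\|}\Big)^{1/2}
    \le\sqrt M .
  \end{equation}

  Let $\mathcal E$ be the event that $\vecdisc(\mathcal S|_W)\le D$, and
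  let $Z=\sum_{v\in V\cap W}y(v)$. We claim that
  \begin{equation}\label{eq:claim}
    Z\,\mathbf 1_{\mathcal E}\le\sqrt{\pi/2}\;\Psi\sqrt M .
  \end{equation}
  To see this, assume that $\mathcal E$ occurs, and let $f:W\to\mathbb S$
  witness it. Put $w_S=f(S)/D$ and $w_u=f(u)$, so that $\|w_j\|\le1$ for
  all $j$. As $f$ vanishes outside $V'$, the identity
  \eqref{eq:identity} becomes
  \begin{equation*}
    y(v)f(v)=\sum_jx_j(v)\,w_j\qquad(v\in V).
  \end{equation*}
  Take the inner product with a standard Gaussian vector $g$, and use the
  definition of $\Psi$ with $t_j$ proportional to
  $\langle g,w_j\rangle$. This gives
  \begin{equation*}
    \sum_{v\in V}\epsilon_v\,y(v)\,|\langle g,f(v)\rangle|
    \le\Psi\cdot\Big(\sum_j\|x_j\|\,\langle g,w_j\rangle^2\Big)^{1/2}.
  \end{equation*}
  For $v\in V$, the value $f(v)$ is a unit vector if $\epsilon_v=1$ and
  is zero if $\epsilon_v=-1$. So the expectation over $g$ of the left
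  side is $\sqrt{2/\pi}\,Z$. That of the right side is at most
  $\Psi\sqrt M$. This proves \eqref{eq:claim}.

  Combining \eqref{eq:EM}, \eqref{eq:Psi} and \eqref{eq:claim}, we get
  \begin{equation*}
    \E[Z\,\mathbf 1_{\mathcal E}]\le\sqrt{\pi/2}\;\E M
    \le\frac{\sqrt\pi}{4}\,\gamma\le\frac\gamma2 .
  \end{equation*}
  On the other hand, each element lies in $V\cap W$ independently with
  probability $\gamma$. Hence $\E Z=\gamma$ and
  $\E Z^2\le\gamma^2+\gamma\sum_vy(v)^2\le2\gamma^2$. It follows that
  \begin{equation*}
    \frac{\gamma^2}{4}\le\big(\E[Z\,\mathbf 1_{\mathcal E^c}]\big)^2
    \le2\gamma^2\Pr[\mathcal E^c],
  \end{equation*}
  and so $\Pr[\mathcal E^c]\ge1/8$.
\end{proof}

It remains to weight the segments. We choose the difference $a$ at
random, making it about $\theta(p)$ times more likely than a typical
integer to be divisible by $p$. A term $am$ then lies in many segments
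of comparable weight, because the prime factors of $m$ can be exchanged
with those of $a$. Large values of $\theta$ make $\beta$ small, but they
also make $a$ large. The choice below loses only a constant factor in
$\beta$ and in $\log a$, which is why no $\log\log n$ factors appear in
Theorem~\ref{thm:main}.

\begin{lemma}\label{lm:weighting}
  There is a constant $C$ such that, for all large $N$ and all integers
  $1\le H\le N^{1/C}$, the system $\mathcal S^{N,H}$ has a weighting with
  \begin{equation*}
    \max_vy(v)\le N^{-1/C},\qquad
    \alpha\le\frac{2}{\sqrt H},\qquad
    \beta\le\frac{C\sqrt H}{\log N}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $X$ be large, and call a positive integer \emph{smooth} if it has
  no prime factor greater than $X$. Define a completely multiplicative
  function $\theta$ on the smooth integers by
  \begin{equation*}
    \theta(p)=\min\Big\{\sqrt p,\ \sqrt{\frac{\log X}{\log p}}\Big\}
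    \qquad(p\le X).
  \end{equation*}
  Since $1\le\theta(p)\le\sqrt p$, the sum of $\theta(a)/a$ over smooth
  $a$ is a finite product of convergent geometric series. Let $\mu$ be
  the probability distribution on smooth integers with $\mu(a)$
  proportional to $\theta(a)/a$. For smooth $a$ and $m$ we have
  \begin{equation}\label{eq:mu}
    \mu(am)=\mu(a)\frac{\theta(m)}{m},\qquad\text{and hence}\qquad
    \Pr_{u\sim\mu}[m\mid u]=\frac{\theta(m)}{m}.
  \end{equation}

  We use two estimates, both of which follow from \eqref{eq:mertens}.
  The first is
  \begin{equation}\label{eq:size}
    \E_{a\sim\mu}\log a
    =\sum_{p\le X}\sum_{j\ge1}\Big(\frac{\theta(p)}{p}\Big)^{j}\log p
    \le4\sqrt{\log X}\sum_{p\le X}\frac{\sqrt{\log p}}{p}
    \le C_0\log X,
  \end{equation}
  with $C_0$ an absolute constant. The second is
  \begin{equation}\label{eq:B}
  \begin{split}
    B:=\sum_{m\text{ smooth}}\frac1{m\theta(m)}
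    &=\prod_{p\le X}\Big(1-\frac1{p\theta(p)}\Big)^{-1}\\
    &\le\exp\Big(2\sum_{p\le X}\Big(\frac1{p^{3/2}}
      +\frac{\sqrt{\log p}}{p\sqrt{\log X}}\Big)\Big)=O(1).
  \end{split}
  \end{equation}

  Now set $X=N^{1/(2C_0+1)}$ and take $C\ge4C_0+2$, so that
  $H\le N^{1/C}\le\sqrt X$. Let $A$ be the set of smooth integers
  $a\le X^{2C_0}$. By \eqref{eq:size} and Markov's inequality,
  $\mu(A)\ge1/2$. Let $\mathcal I$ be the family of those intervals
  $\{jH+1,\ldots,(j+1)H\}$, with $j$ an integer, which lie in
  $(\sqrt X,X]$. These intervals are disjoint and miss at most $2H$
  integers of $(\sqrt X,X]$. Therefore
  \begin{equation*}
    \Lambda:=\mu(A)\sum_{I\in\mathcal I}\sum_{m\in I}\frac1m\ge\frac{\log X}{6}
  \end{equation*}
  for large $N$. Any two elements of the same interval have ratio at most
  $2$. For $a\in A$ and $I\in\mathcal I$, the set $aI$ is a segment in
  $[N]$. We define
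  \begin{equation*}
    y(aI,am)=\frac{\mu(a)}{\Lambda m}\qquad(a\in A,\ I\in\mathcal I,\ m\in I),
  \end{equation*}
  and set all other weights to zero. The weights sum to $1$.

  For a given $v$, each $a$ contributes at most one term to $y(v)$. Hence
  $y(v)\le1/(\Lambda\sqrt X)\le N^{-1/C}$. For each $I\in\mathcal I$,
  \begin{equation*}
    \Big(\sum_{m\in I}\frac1{m^2}\Big)^{1/2}\le\frac{\sqrt H}{\min I}
    \le\frac2{\sqrt H}\sum_{m\in I}\frac1m .
  \end{equation*}
  Multiplying by $\mu(a)/\Lambda$ and summing over $a$ and $I$ gives
  $\alpha\le2/\sqrt H$.

  We turn to $\beta$. If $b(u,v)\neq0$, then $u$ and $v$ are distinct
  smooth integers. Write $u/v=r/s$ in lowest terms, and put $h=|r-s|$.
  Suppose that a weighted segment $aI$ contains both $u$ and $v$. Then
  $u/a=\ell r$ and $v/a=\ell s$ for some positive integer $\ell$, and
  \begin{equation*}
    \ell r\mid u,\qquad r\le X,\qquad 1\le\ell h\le H .
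  \end{equation*}
  Given $u$ and $v$, the integer $\ell$ determines $a$ and $I$. Since
  $\ell s\ge\ell r/2$, the first identity in \eqref{eq:mu} gives
  \begin{equation*}
    y(aI,v)=\frac{\mu(a)}{\Lambda\,\ell s}\le\frac{2\mu(a)}{\Lambda\,\ell r}
    =\frac{2\mu(u)}{\Lambda\,\theta(\ell r)} .
  \end{equation*}
  For fixed $u$, each pair $(r,h)$ arises from at most two values of $v$.
  Consequently
  \begin{equation}\label{eq:bQ}
    \sum_vb(u,v)^2\le\frac{8\mu(u)^2}{\Lambda^2}\,Q(u),
  \end{equation}
  where
  \begin{equation*}
    Q(u)=\sum_{h\le H}\ \sum_{r\le X}
    \Big(\sum_{\ell\le H/h}\frac{\mathbf 1[\ell r\mid u]}{\theta(\ell r)}\Big)^2 .
  \end{equation*}

  We compute the mean of $Q(u)$ for $u\sim\mu$ by expanding the square.
  Given $\ell$ and $\ell'$, write $\ell=d\ell_1$ and $\ell'=d\ell_2$ with
  $d=\gcd(\ell,\ell')$. The integers $\ell r$ and $\ell'r$ both divide $u$
  exactly when $d\ell_1\ell_2r$ does. By \eqref{eq:mu} and the complete
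  multiplicativity of $\theta$,
  \begin{equation*}
    \E_{u\sim\mu}\,\frac{\mathbf 1[\ell r\mid u]\,\mathbf 1[\ell'r\mid u]}
      {\theta(\ell r)\,\theta(\ell'r)}
    =\frac1{r\theta(r)}\cdot\frac1{d\theta(d)}\cdot\frac1{\ell_1\ell_2}.
  \end{equation*}
  The sums over $r$ and over $d$ are each at most $B$. The sums over
  $\ell_1$ and over $\ell_2$ are each at most $1+\log(H/h)$. Thus
  \begin{equation*}
    \E_{u\sim\mu}Q(u)\le B^2\sum_{h\le H}\Big(1+\log\frac Hh\Big)^2
    \le B^2H\int_0^1(1-\log t)^2\,dt=5B^2H .
  \end{equation*}
  Finally, \eqref{eq:bQ}, Jensen's inequality and \eqref{eq:B} give
  \begin{equation*}
    \beta\le\frac{\sqrt8}{\Lambda}\,\E_{u\sim\mu}\sqrt{Q(u)}
    \le\frac{\sqrt{40}\,B\sqrt H}{\Lambda}
    =O\Big(\frac{\sqrt H}{\log N}\Big).
  \end{equation*}
  The lemma follows on taking $C$ large enough.
\end{proof}

The two lemmas combine to give the lower bound for segments.

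\begin{proof}[Proof of Lemma~\ref{lm:segments}]
  Let $C\ge1$ be the constant of Lemma~\ref{lm:weighting}, and let
  $c_1=(16C)^{-2}$. Since $\gamma\delta^{-2}\le\gamma^{-1}\le N^{c_1}$, we
  have $H\le N^{1/C}$ for large $N$. So Lemma~\ref{lm:weighting} applies,
  and its weighting satisfies $\max_vy(v)\le N^{-1/C}\le\gamma$. With
  $D=\sqrt{\gamma H}/16$ we have
  \begin{equation*}
    D\alpha\le\frac{\sqrt\gamma}{8},\qquad
    2\delta\beta\le\frac{2\delta C\sqrt H}{\log N}
    \le2C\sqrt{c_1\gamma}=\frac{\sqrt\gamma}{8}.
  \end{equation*}
  Both hypotheses of Lemma~\ref{lm:criterion} hold, and its conclusion is
  the required statement.
\end{proof}

\section{Lower Bounding the Discrepancy of the Square-Free Integers}

For square-free integers the choice of the difference already deletes
most terms of a progression, and no randomness is needed.

\begin{proof}[Proof of Theorem~\ref{thm:sqfree}]
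  Let $n$ be large, let $x=\frac12\log n$, and let $q$ be the product of
  all primes up to $x$. Then $q\le4^x$, so $xq\le n$. Let $P$ be the set
  of primes in $(\sqrt x,x]$. Its size $d$ is of order
  $\log n/\log\log n$. For $T\subseteq P$, put
  $a_T=q/\prod_{p\in T}p$.

  Suppose that $m\le x$ and that $ma_T$ is square-free. Then every prime
  factor of $m$ lies in $T$. These primes exceed $\sqrt x$, so $m=1$ or
  $m\in T$. The square-free terms of the progression
  $\{ma_T:m\le x\}\subseteq[n]$ are therefore $a_T$ and the integers
  $a_{T\setminus\{p\}}$ with $p\in T$.

  Let $f$ assign unit vectors to the square-free integers up to $n$, with
  all sums over homogeneous progressions of norm at most $D$. Writing
  $F(T)=f(a_T)$, we obtain
  \begin{equation}\label{eq:shadow}
    \Big\|\sum_{p\in T}F(T\setminus\{p\})\Big\|\le D+1
    \qquad\text{for all }T\subseteq P .
  \end{equation}
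  Let $k=\lfloor d/4\rfloor$. We use the standard commutation relation
  for the up and down operators of the boolean lattice
  (see~\cite[Chapter~4]{Stanley}), in the form
  \begin{equation*}
    \sum_{|T|=k+1}\Big\|\sum_{p\in T}F(T\setminus\{p\})\Big\|^2
    -\sum_{|T|=k-1}\Big\|\sum_{p\in P\setminus T}F(T\cup\{p\})\Big\|^2
    =(d-2k)\binom dk .
  \end{equation*}
  To check it, expand both sums in terms of
  $\langle F(R),F(R')\rangle$ for $k$-element sets $R,R'$. An ordered pair
  with $|R\cap R'|=k-1$ appears once in each sum. A pair with $R=R'$
  appears $d-k$ times in the first sum and $k$ times in the second. No
  other pair appears.

  Dropping the second sum and using \eqref{eq:shadow}, we conclude that
  \begin{equation*}
    (D+1)^2\ge(d-2k)\frac{\binom dk}{\binom d{k+1}}
    =\frac{(d-2k)(k+1)}{d-k}\ge\frac d8 . \qedhere
  \end{equation*}
\end{proof}

\section{Conclusion}

The logarithmic lower bound conjectured by Erd\H{o}s holds for almost
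every set of integers, and it is already forced by segments with
$O(\log^2n)$ terms. On the full interval, the modified character
of~\cite{BCC} has sums $O(\log H)$ on segments with $H\ge2$ terms. A
proof of Conjecture~\ref{conj:log} would therefore have to use segments
of polynomial length.

Our weighting does constrain possible counterexamples to the conjecture.
For $1\le D\le\log n$, let $\mathcal F$ be the set of functions
$f:[n]\to[-1,1]$ whose sums over homogeneous progressions are at most $D$
in absolute value. Take the weighting of Lemma~\ref{lm:weighting} with
$N=n$ and $H=\lceil D\log n\rceil$. Then \eqref{eq:identity} gives
\begin{equation*}
  \E_\epsilon\max_{f\in\mathcal F}\sum_{v\in[n]}\epsilon_vy(v)f(v)
  \le2D\alpha+\beta=O\Big(\sqrt{D/\log n}\Big).
\end{equation*}
Thus, with respect to the probability measure $y$, a random sign sequence
is nearly orthogonal to all signings of discrepancy $o(\log n)$ at once.

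We have no matching upper bound for typical sets, and know nothing better
than the bound of Alon and Kalai. There is a heuristic reason to expect
that $\log n$ is the true order. A segment $aI$ with $H$ terms usually has
about $H/\log n$ terms $ap$ with $p$ prime, and in our weighting these
terms are shared with few other segments. There are enough of them to
offset an imbalance of size $\sqrt H$ once $H$ exceeds $\log^2n$, which
is exactly where Lemma~\ref{lm:segments} stops. Turning this into a proof
appears to need information about primes in very short intervals. It
would already be interesting to show that almost every set, or the set of
square-free integers, has polylogarithmic discrepancy.

\begin{thebibliography}{99}

\bibitem{Aymone}
M.~Aymone, \emph{The Erd\H{o}s discrepancy problem over the squarefree and
cubefree integers}, arXiv:1908.10997.

\bibitem{BCC}
P.~Borwein, S.~K.~K. Choi, and M.~Coons, \emph{Completely multiplicative
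functions taking values in $\{-1,1\}$}, Trans. Amer. Math. Soc.
\textbf{362} (2010), 6279--6291.

\bibitem{Erdos57}
P.~Erd\H{o}s, \emph{Some unsolved problems}, Michigan Math. J. \textbf{4}
(1957), 291--300.

\bibitem{Erdos81}
P.~Erd\H{o}s, \emph{On the combinatorial problems which I would most like
to see solved}, Combinatorica \textbf{1} (1981), 25--42.

\bibitem{Frantzikinakis}
N.~Frantzikinakis, \emph{Good weights for the Erd\H{o}s discrepancy
problem}, Discrete Analysis (2020), arXiv:1903.01881.

\bibitem{Gowers}
W.~T. Gowers, \emph{Erd\H{o}s and arithmetic progressions},
arXiv:1509.03421.

\bibitem{Kalai}
G.~Kalai, guest posts on the Erd\H{o}s discrepancy problem (EDP22 and its
sequels), Gowers's Weblog, 2012.

\bibitem{KMPT}
O.~Klurman, A.~P. Mangerel, C.~Pohoata, and J.~Ter\"av\"ainen,
\emph{Multiplicative functions that are close to their mean},
arXiv:1911.06265.

\bibitem{LT}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer,
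1991.

\bibitem{McNamara}
R.~McNamara, \emph{Dynamical methods for the Sarnak and Chowla
conjectures}, Ph.D. thesis, University of California, Los Angeles, 2021.

\bibitem{NT}
A.~Nikolov and K.~Talwar, \emph{On the hereditary discrepancy of
homogeneous arithmetic progressions}, Proc. Amer. Math. Soc. \textbf{143}
(2015), 2857--2863.

\bibitem{RV}
M.~Rudelson and R.~Vershynin, \emph{Sampling from large matrices: an
approach through geometric functional analysis}, J. ACM \textbf{54}
(2007), no.~4.

\bibitem{SB}
S.~Shalev-Shwartz and S.~Ben-David, \emph{Understanding machine learning:
from theory to algorithms}, Cambridge University Press, 2014.

\bibitem{Stanley}
R.~P. Stanley, \emph{Algebraic combinatorics: walks, trees, tableaux, and
more}, Springer, 2013.

\bibitem{Tao}
T.~Tao, \emph{The Erd\H{o}s discrepancy problem}, Discrete Analysis (2016),
no.~1, arXiv:1509.05363.

\end{thebibliography}
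\end{document}
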